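\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\prim}{\mathrm{prim}}
\newcommand{\Sq}{\mathrm{Sq}}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Sym}{\mathrm{Sym}}
\DeclareMathOperator{\rank}{rank}

\title[Hypersurfaces with an involution]{Hypersurfaces with an Involution or a Small Group of Automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

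\begin{document}
\begin{abstract}
Marquand determined the algebraic and transcendental lattices of a general cubic fourfold with an involution. We solve the same problem for smooth hypersurfaces of every degree $d\geq 3$ and every even dimension $n$. More generally, let $G$ be any finite group of order less than $d$, and let $n\geq 4$. We show that the algebraic lattice of a very general $G$-invariant hypersurface is freely generated by a linear section and the pointwise fixed linear spaces of middle dimension. Cubic fourfolds with an involution are the only exception. For surfaces the same holds when $d\geq |G|+3$. The degree bound is optimal for surfaces and asymptotically optimal in every dimension. We also determine the genus of the invariant and coinvariant lattices of every linear automorphism of prime order, in all degrees.
\end{abstract}
\maketitle

\section{Introduction}

Let $X=V(F)\subset\bP^{n+1}$ be a smooth complex hypersurface of degree $d\geq3$ and even dimension $n=2m\geq 2$. Let $h$ be the hyperplane class and $\eta=h^m$. We write $H=H^n(X,\bZ)$ and $L=\eta^\perp\subset H$. The algebraic and transcendental lattices are
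\[A(X)=H\cap H^{m,m}(X),\qquad T(X)=A(X)^\perp,\]
and $A(X)_{\prim}=A(X)\cap L$. By the Noether--Lefschetz theorem, $A(X)=\bZ\eta$ for a very general $X$ other than a cubic surface. Automorphisms can force $A(X)$ to be larger, and it is natural to ask by how much.

The answer is known for cubic fourfolds. Marquand \cite[Theorem 1.1]{Mar} treated the three involutions, building on \cite{LPZ} and \cite{LZ}. For the general member of the three families, $A(X)_{\prim}$ is $E_6(2)$, $E_8(2)$ and a lattice of rank $10$, and $T(X)$ is
\[U^2\oplus D_4^3,\qquad A_2\oplus U^2\oplus E_8(2),\qquad U\oplus A_1\oplus A_1(-1)\oplus E_8(2)\]
respectively. The remaining prime orders were treated in \cite{BG,BGM}. Recently Fu \cite{Fu} obtained the lattices by computer for all 156 families of symmetric cubic fourfolds classified in \cite{FWZ}. These works rely on the period map for cubic fourfolds and on geometry special to them.

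Our aim is to treat all degrees and all even dimensions. Given a finite group $G$ of linear automorphisms of $X$, a \emph{fixed plane} is a linear space $\Pi\cong\bP^m$ contained in $X$ and fixed pointwise by some non-trivial element of $G$. Its self-intersection is
\[c=\frac{1-(1-d)^{m+1}}{d}.\]
A linear involution can be written $\phi=\mathrm{diag}(1^a,(-1)^b)$ with $a\geq b\geq1$. There are four types (see \S\ref{s:inv}):
\begin{itemize}
\item[I.] $d$ is odd and $a>b$; there is no fixed plane.
\item[II.] $d$ is odd and $a=b$; there is one fixed plane $\Pi$.
\item[III.] $d$ is even and $F\circ\phi=F$; there is no fixed plane.
\item[IV.] $d$ is even and $F\circ\phi=-F$; then $a=b$, and there are two disjoint fixed planes $\Pi,\Pi'$.
\end{itemize}

\begin{theorem}\label{t:inv}
Suppose that $(n,d)\neq(2,3),(2,4),(4,3)$, and let $X$ be very general among the hypersurfaces with a given linear involution.
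\begin{enumerate}
\item In types I and III, $A(X)_{\prim}=0$ and $T(X)=L$.
\item In type II, $A(X)$ has basis $\eta,\Pi$, and $A(X)_{\prim}\cong\langle d(dc-1)\rangle$.
\item In type IV, $A(X)$ has basis $\eta,\Pi,\Pi'$, and $A(X)_{\prim}\cong\langle 2c\rangle\oplus\langle d(dc-2)/2\rangle$.
\end{enumerate}
In each case the isometry class of $T(X)$ is given by Theorem \ref{t:group}(2). The eigenlattices $L_\pm\subset L$ are indefinite, and their isometry classes are given by Table \ref{table} and Theorem \ref{t:prime}(3).
\end{theorem}

The excluded cases are cubic surfaces, quartic $K3$ surfaces \cite{Nik2}, and the cubic fourfolds of \cite{Mar}. Thus no case remains open for involutions. We deduce Theorem \ref{t:inv} from two more general results. The first concerns arbitrary finite groups. Put $\varepsilon=0$ if $d$ is even and $m$ is odd, and $\varepsilon=1$ otherwise.

\begin{theorem}\label{t:group}
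Let $G\subset\mathrm{PGL}_{n+2}(\bC)$ be finite, and let $X$ be a very general member of a family of smooth $G$-invariant hypersurfaces of degree $d$, as in \S\ref{s:fam}. Assume one of the following:
\begin{itemize}
\item $n\geq4$, $d>|G|$ and $(n,d,|G|)\neq(4,3,2)$;
\item $n=2$ and $d\geq|G|+3$.
\end{itemize}
Then:
\begin{enumerate}
\item The class $\eta$ and the classes of the fixed planes form a basis of $A(X)$, with intersection numbers given by \eqref{e:planes}. In particular, the integral Hodge conjecture holds for $H^n(X,\bZ)$.
\item $T(X)$ is the unique even lattice of signature $\mathrm{sign}\,H-\mathrm{sign}\,A(X)$ whose discriminant form is $x\mapsto\varepsilon\,x\cdot\eta-x^2$ on $A(X)^*/A(X)$.
\end{enumerate}
\end{theorem}

So the large algebraic lattices found by Marquand are the only exception in the whole range $n\geq4$, $d>|G|$. The bounds on $d$ cannot be lowered by much.

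\begin{proposition}\label{p:sharp}
The conclusion of Theorem \ref{t:group}(1) fails, even over $\bQ$, for suitable cyclic groups in the following cases:
\begin{enumerate}
\item $n=2$ and $d=|G|+2$, for every value of $|G|$;
\item every even $n$, with $|G|=s(2s+1)$ and $d=s(2s-1)>|G|-\sqrt{2|G|}$, for every $s\geq2$.
\end{enumerate}
\end{proposition}

For $n\geq4$ we do not determine the exact threshold within this window of width $\sqrt{2|G|}$.

The second result needs neither genericity nor a bound on the degree. Let $\phi$ be a linear automorphism of $X$ of prime order $p$, lifted to a matrix $g$ with $g^p=1$. Let $L^\phi\subset L$ be the invariant lattice and $L_\phi$ its orthogonal complement in $L$. If $p\mid d$ and $F\circ g=F$, let $\omega$ be the number of odd-dimensional eigenspaces of $g$. Otherwise put $\omega=0$. Our notation for lattices is recalled in Appendix \ref{app}.

\begin{theorem}\label{t:prime}
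Let $X$ be any smooth hypersurface of even dimension and degree $d\geq 3$, with $\phi$ as above. Put $\mu=(\chi(X)-\chi(X^\phi))/p$.
\begin{enumerate}
\item $L_\phi$ has rank $(p-1)\mu$ and discriminant group $(\bZ/p)^\ell$, where
\[\ell=\mu-b_{\mathrm{odd}}(X^\phi)-\max(0,\omega-2).\]
\item If $p=2$, then $\delta(L_\phi)=1$ if and only if $\omega>0$ or $X$ has a fixed plane.
\item If $\omega=0$, the discriminant form of $L^\phi$ is $q_L\oplus(-q_{L_\phi})$. If $\omega>0$, it is the form induced by this sum on $v^\perp/\langle v\rangle$. Here $v=(z,y)$ is any isotropic element with $z$ of order $p$ and $y\neq0$, and $y$ is required to be characteristic if $p=2$.
\end{enumerate}
Together with the signatures, which are given by \eqref{e:trace}, these data determine the genera of $L^\phi$ and $L_\phi$. They determine either lattice up to isometry if it is indefinite of rank at least $6$.
\end{theorem}

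Noether--Lefschetz theorems with a base locus are proved in \cite{OS,BN,DF}. They concern all hypersurfaces of large degree containing a given subscheme. The invariant hypersurfaces form a much smaller system, and its monodromy preserves the isotypic decomposition of the cohomology. We control each isotypic piece with Brylinski's Radon transform \cite{Bry}. The lattice $L$ is described in \cite{Bea}, and the character of $G$ on $L\otimes\bC$ in \cite{Che}. The idea of computing discriminant groups from fixed loci by Smith theory is familiar for $K3$ surfaces and hyperk\"ahler manifolds \cite{Nik2,BNS}. The term $\max(0,\omega-2)$ measures the failure of the relevant spectral sequence to degenerate.

\subsection*{Structure of the paper}
Section \ref{s:pre} fixes notation and collects the results that we quote. Section \ref{s:geo} describes the rational map given by the invariant forms. Theorem \ref{t:group} is proved in \S\ref{s:lat}, Theorems \ref{t:prime} and \ref{t:inv} in \S\ref{s:prime}, and Proposition \ref{p:sharp} in \S\ref{s:sharp}. Appendix \ref{app} contains the lattice theory that we use.

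\section{Preliminaries}\label{s:pre}

We define the families in \S\ref{s:fam}, recall the cohomology of a hypersurface in \S\ref{s:coh}, and state two theorems on hyperplane sections in \S\ref{s:hyp}.

\subsection{Families and fixed planes}\label{s:fam}
Let $V=\bC^{n+2}$, $\bP=\bP(V)$ and $S=\Sym\,V^*$. Let $G\subset\mathrm{PGL}(V)$ be a group of order $N$ that preserves a smooth hypersurface $V(F_0)$ of degree $d$. The group
\[\widetilde G=\{g\in\mathrm{GL}(V): [g]\in G,\ F_0\circ g=F_0\}\]
is an extension of $G$ by the $d$-th roots of unity. Hence $G$ acts on $S_d$, and we put $W=S_d^G$. The \emph{family} of $V(F_0)$ consists of the smooth members of $\bP(W)$. A \emph{very general} member is one outside a countable union of proper closed subsets.

We will use the fact that a smooth hypersurface of degree at least $2$ and dimension $e$ contains no linear space of dimension greater than $e/2$.

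\begin{lemma}\label{l:eig}
Let $V_\lambda$ be an eigenspace of a non-scalar $g\in\widetilde G$, and let $X=V(F)$ be a smooth member of $\bP(W)$.
\begin{enumerate}
\item If $\lambda^d\neq1$, every form in $W$ vanishes on $V_\lambda$.
\item If $\lambda^d=1$, then $X$ meets $\bP(V_\lambda)$ transversally.
\end{enumerate}
The fixed planes are the $m$-dimensional spaces $\bP(V_\lambda)$ as in (1). They do not depend on $X$, and there are at most $2(N-1)$ of them.
\end{lemma}
\begin{proof}
Part (1) follows from $F(v)=F(gv)=\lambda^dF(v)$. In (2) we may divide $g$ by $\lambda$ and assume $\lambda=1$. For $0\neq v\in V_1$, the linear form $dF_v$ is non-zero and $g$-invariant. It vanishes on the other eigenspaces, so it is non-zero on $V_1$. A transversal section as in (2) is a smooth hypersurface of dimension less than $n$, and so it contains no $m$-plane. The last assertions follow.
\end{proof}

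Let $\Pi,\Pi'\subset X$ be $m$-planes that meet in $\bP^e$, where $-1\leq e\leq m$. Their excess intersection bundle has rank $e$ and total Chern class $(1+h)^{e+1}/(1+dh)$. This gives the well-known formulas
\begin{equation}\label{e:planes}
\eta^2=d,\qquad\eta\cdot\Pi=1,\qquad\Pi\cdot\Pi'=\frac{1-(1-d)^{e+1}}{d}.
\end{equation}

\subsection{The middle cohomology}\label{s:coh}
A smooth hypersurface of degree $d$ in $j$ variables has primitive middle Betti number
\[\beta_j=\frac{(d-1)^j+(-1)^j(d-1)}{d}.\]
We write $\beta=\beta_{n+2}=\rank L$.

Let $R$ be the Jacobian ring of $F$, and put $k=(m+1)(d-2)$. The ring $R$ is Gorenstein, with socle in degree $2k$. Griffiths' residue map identifies $R_{(q+1)d-n-2}$ with $H^{n-q,q}(X)_{\prim}$ \cite[Chapter 6]{Voi}. In particular,
\begin{equation}\label{e:griffiths}
H^{m,m}(X)_{\prim}\cong R_k,\qquad H^{m+1,m-1}(X)\cong R_{k-d}.
\end{equation}
Pull-back by $g\in\widetilde G$ corresponds to $\det(g)g^*$ on $R$. If $g$ has eigenvalues $\lambda_i$, the Koszul resolution shows that its trace on $H^{n-q,q}(X)_{\prim}$ is the coefficient of $z^{(q+1)d-n-2}$ in
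\begin{equation}\label{e:trace}
\det(g)\prod_i\frac{1-\lambda_i^{-1}z^{d-1}}{1-\lambda_iz}.
\end{equation}
The hermitian form $x\cdot\bar x$ has sign $(-1)^q$ on this space. So \eqref{e:trace} gives the signatures of invariant and coinvariant lattices.

\begin{lemma}\label{l:wu}
Let $Y\subset X$ be a transversal linear section of codimension $b\leq m$, and let $x\in H$. Modulo $2$,
\[\int_Y\Sq(x)(1+h)^{-b}=\begin{cases}x\cdot\eta& d\text{ odd},\\(m+1-b)\,x\cdot\eta& d\text{ even}.\end{cases}\]
In particular $x^2\equiv\varepsilon\,x\cdot\eta\pmod 2$, and $L$ is even.
\end{lemma}
\begin{proof}
Let $i\colon X\to\bP$ be the inclusion. We have $i_*x=(x\cdot\eta)h^{m+1}$ and $\Sq(i_*x)=(1+dh)\,i_*\Sq(x)$. The integral is therefore $x\cdot\eta$ times the coefficient of $h^{m-b}$ in $(1+h)^{m+1-b}/(1+dh)$. The last assertion is the case $b=0$.
\end{proof}

\subsection{Hyperplane sections}\label{s:hyp}

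\begin{theorem}[{\cite[Part II, \S1.2]{GM}}]\label{t:gm}
Let $f\colon Y\to\bP^s$ be a morphism, not necessarily proper, from a smooth connected variety of dimension $n+1$. Suppose that, for every $j$, the set of points with $j$-dimensional fibre is empty or has dimension at most $n+1-2j$. Then the pair $(Y,f^{-1}(\Theta))$ is $n$-connected for a general hyperplane $\Theta$.
\end{theorem}

\begin{theorem}[{\cite{Bry}; see also \cite[Chapter IV]{KW}}]\label{t:radon}
Let $\calK$ be a simple perverse sheaf on $\bP^s$, $s\geq2$, with complex coefficients. Over a dense open set of hyperplanes $\Theta$, the groups $\bH^{-1}(\Theta,\calK|_\Theta)$ form a local system with at most one non-trivial composition factor.
\end{theorem}

Indeed, up to a shift this local system is the generic restriction of the $0$-th perverse cohomology of the Radon transform of $\calK$. Brylinski's theorem says that this functor induces an equivalence between perverse sheaves on $\bP^s$ and on the dual space, modulo constant ones.

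\section{Geometry of the invariant linear system}\label{s:geo}

The forms in $W$ need not embed $\bP/G$: they can have base points and can contract curves. In this section we describe both phenomena. Here and in \S\ref{s:lat} we assume
\begin{equation}\label{e:hyp}
d>N,\quad\text{and}\quad d\geq N+3\ \text{ if $n=2$ and $G$ is not cyclic.}
\end{equation}

\begin{lemma}\label{l:base}
The base locus $B$ of $W$ is the union of the spaces $\bP(V_\lambda)$ in Lemma \ref{l:eig}(1). Thus $\dim B\leq m$, and the $m$-dimensional components of $B$ are the fixed planes.
\end{lemma}
\begin{proof}
If $x$ lies outside this union, its stabiliser in $G$ acts trivially on the fibre of $\calO(d)$ at $x$. Since $d\geq N-1$, some product of $d$ linear forms vanishes on $Gx\setminus\{x\}$ but not at $x$. Its average over $G$ does not vanish at $x$.
\end{proof}

Let $f\colon\bP\setminus B\to\bP(W^*)$ be the morphism defined by $W$.

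\begin{lemma}\label{l:orbits}
Suppose that $f(x)=f(y)$ and $Gx\neq Gy$. Then both orbits have at least three points, and they lie on a common $G$-invariant line on which $G$ acts faithfully.
\end{lemma}
\begin{proof}
The set $\Gamma=Gx\cup Gy$ fails to impose independent conditions on forms of degree $d$. Otherwise, averaging a form that vanishes on $\Gamma\setminus\{x\}$ but not at $x$ would separate $x$ from $y$.

A set of at most $2d+1$ points with this property contains $d+2$ collinear points. For the plane this is \cite[Proposition 1]{EGH}, and the general case follows by a generic projection. So some line $\Lambda$ contains at least $N+3$ points of $\Gamma$.

As $|\Gamma|\leq2N$, the lines $\Lambda$ and $g\Lambda$ share at least six points for every $g\in G$. Hence $\Lambda$ is invariant. It meets both orbits, and so it contains them. Since $|\Gamma|\geq N+3$, each orbit has at least three points, and one has more than $N/2$. The latter orbit is free.
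\end{proof}

\begin{definition}
A \emph{contracted line} is a $G$-invariant line on which $G$ acts faithfully and $f$ is constant.
\end{definition}

By Lemma \ref{l:base}, a line with a faithful action is never contained in $B$.

\begin{proposition}\label{p:fibres}\leavevmode
\begin{enumerate}
\item The positive-dimensional fibres of $f$ are the sets $\Lambda\setminus B$ with $\Lambda$ a contracted line.
\item The contracted lines are parametrised by finitely many smooth projective varieties $M$ of dimension at most $n-2$. On each of them, $f$ induces an injective morphism $M\to\bP(W^*)$.
\item The fibre of $f$ through a general point is a single free orbit.
\end{enumerate}
\end{proposition}
\begin{proof}
By Lemma \ref{l:orbits}, a fibre that contains more than one orbit lies on the line spanned by any of its orbits. This proves (1). For the rest we may assume $N\geq2$.

Let $\Lambda=\bP(E)$ be an invariant line with faithful action. The restriction $W\to(\Sym^dE^*)^G$ is surjective. So $\Lambda$ is contracted exactly when the target has dimension one, and this depends only on the isomorphism class of the $\widetilde G$-module $E$. Let $M$ parametrise the lines with a given class. If they are contracted, the restrictions of $W$ form a rank one quotient bundle of $W\otimes\calO_M$. This defines a morphism $M\to\bP(W^*)$, which is injective by (1). There are two cases.

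\emph{Case 1: $E=\chi\oplus\chi'$ is a sum of two characters.} Then $\chi/\chi'$ has order $N$, and $M=\bP(V_\chi)\times\bP(V_{\chi'})$ is the product of the projectivised isotypic spaces. The invariant forms on $E$ are spanned by the monomials $s^it^{d-i}$ with $i$ in one residue class modulo $N$. If there are at least two such monomials, then $f$ determines $(s/t)^N$, and so it separates the free orbits on $\Lambda$.

If there is only one, then $i\leq N-1$ and $d-i\leq N-1$. Since $d>N$, both $i$ and $d-i$ are at least $2$. The restriction of $F_0$ to $V_\chi\oplus V_{\chi'}$ has bidegree $(i,d-i)$. Hence all derivatives of $F_0$ along this subspace vanish on $V_\chi$ and on $V_{\chi'}$. Suppose that the subspace has dimension at least $n+1$. Then one of $\bP(V_\chi)$, $\bP(V_{\chi'})$ has positive dimension. At most one partial derivative remains, and it has a zero there. This contradicts smoothness, so $\dim M\leq n-2$.

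\emph{Case 2: $E$ is irreducible.} Then $G$ is not cyclic, and $M=\bP(\Hom_{\widetilde G}(E,V))$ has dimension at most $m$. The bound $\dim M\leq n-2$ can fail only if $n=2$ and $V=E\otimes\bC^2$.

Suppose that this happens and that the lines are contracted. They form a ruling of the quadric $Q=\bP(E)\times\bP^1$, and $F_0|_Q=\varphi\otimes\psi$, where $\varphi$ spans $(\Sym^dE^*)^G$. By Lemma \ref{l:base}, the zeros of $\varphi$ have non-trivial stabiliser. The cover $\bP(E)\to\bP(E)/G$ has three branch points, so by Riemann--Hurwitz there are $N+2$ points with non-trivial stabiliser. As $d\geq N+3$, the form $\varphi$ has a multiple zero. Thus $F_0|_Q$ vanishes doubly along a line $C$. Then $dF_0|_C$ is a section of the twisted conormal bundle $\calO_C(d-2)$ of $Q$, and so it has a zero. This again contradicts smoothness, and (2) is proved.

Finally, we have seen that a fibre with more than one orbit lies either on a contracted line or on a line as in Case 2. These lines sweep out a set of dimension at most $\max(n-1,m+1)\leq n$. This gives (3).
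\end{proof}

\section{The lattices $A(X)$ and $T(X)$}\label{s:lat}

Let $\Pi_1,\dots,\Pi_r$ be the fixed planes, and let $A_0\subset A(X)$ be the span of $\eta,\Pi_1,\dots,\Pi_r$. It is non-degenerate by the Hodge--Riemann relations. Put $T_0=A_0^\perp$.

We show in \S\ref{s:sat} that $A_0$ is saturated. In \S\ref{s:mon} we show that each isotypic component of $T_0\otimes\bC$ is irreducible under $G$ and the monodromy. In \S\ref{s:hodge} we show that no component is purely of type $(m,m)$. Theorem \ref{t:group} follows in \S\ref{s:proof}.

\subsection{The lattice spanned by the fixed planes}\label{s:sat}

\begin{proposition}\label{p:sat}
The map $H\to\bZ^{r+1}$, $x\mapsto(x\cdot\eta,x\cdot\Pi_1,\dots,x\cdot\Pi_r)$, is surjective. Hence $\eta,\Pi_1,\dots,\Pi_r$ is a basis of a primitive sublattice of $H$.
\end{proposition}
\begin{proof}
By parallel transport we may assume that $X$ is general. Proposition \ref{p:fibres} shows that Theorem \ref{t:gm} applies to $f$, so the pair $(\bP\setminus B,X\setminus B)$ is $n$-connected. Since $B$ has real codimension at least $n+2$ in $\bP$, we have $H_i(\bP\setminus B,\bZ)=H_i(\bP,\bZ)$ for $i\leq n$. Therefore $H_{n-1}(X\setminus B,\bZ)=0$, and $H_n(X\setminus B,\bZ)\to H_n(\bP,\bZ)$ is onto.

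The second fact gives a class with image $(1,0,\dots,0)$. The first shows that
\[H_n(X,\bZ)\longrightarrow H_n(X,X\setminus B;\bZ)\cong H^n(B,\bZ)=\bZ^r\]
is onto, and this map is intersection with the $\Pi_i$.
\end{proof}

\subsection{Monodromy}\label{s:mon}
In this subsection $X$ is general, and $\Theta\subset\bP(W^*)$ is the corresponding hyperplane. Let $\pi$ be the fundamental group of a dense open subset of $\bP(W)$, small enough that all the cohomology groups below form local systems over it. The actions of $\pi$ and $G$ commute.

Choose a smooth projective modification $\sigma\colon\widetilde\bP\to\bP$, which is an isomorphism over $\bP\setminus B$, such that $f$ extends to a morphism $\tilde f$ on $\widetilde\bP$. Then $\widetilde X=\tilde f^{-1}(\Theta)$ is smooth and maps birationally to $X$.

\begin{lemma}\label{l:invts}
$H^n(X,\bQ)^\pi=A_0\otimes\bQ$.
\end{lemma}
\begin{proof}
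The classes in $A_0$ are invariant. Conversely, let $\alpha$ be invariant. The total space of the family of the $\widetilde X$ is a projective bundle over $\widetilde\bP$. By the global invariant cycle theorem \cite[4.1.1]{Del}, the pull-back of $\alpha$ to $\widetilde X$ comes from this bundle, and hence from a class $\gamma$ on $\widetilde\bP$.

The class $\gamma$ agrees on $\bP\setminus B$ with $\sigma_*\gamma$, which is a multiple $th^m$. So $\alpha-t\eta$ vanishes on $X\setminus B$. It therefore comes from $H_n(B,\bQ)$, which is spanned by the $\Pi_i$.
\end{proof}

Let $\bP^\circ$ be the complement in $\bP$ of $B$ and all the contracted lines. It is a dense invariant open set, and $f$ is quasi-finite on it. Put $X^\circ=X\cap\bP^\circ$.

\begin{lemma}\label{l:ker}
The kernel of $H^n(X,\bQ)\to H^n(X^\circ,\bQ)$ is contained in $A_0\otimes\bQ$.
\end{lemma}
\begin{proof}
For each $M$ in Proposition \ref{p:fibres}, let $D\subset M$ be the preimage of $\Theta$. It is a smooth ample divisor, or it is empty if $M$ is a point. Let $\mathcal L_M$ and $\mathcal L_D$ be the universal lines over $M$ and $D$.

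A contracted line that meets $X\setminus B$ is contained in $X$. So $X\setminus X^\circ$ is the union of $B$ and the images of the $\mathcal L_D$. By \cite[8.2.7--8.2.8]{Del}, the kernel is spanned by the $\Pi_i$ and the Gysin images of the groups $H^j(\mathcal L_D,\bQ)$ with $j=2\dim M-n$.

Since $\dim M\leq n-2$, we have $j<\dim D$. By the weak Lefschetz theorem and the projective bundle formula, $H^j(\mathcal L_M,\bQ)\to H^j(\mathcal L_D,\bQ)$ is an isomorphism. Hence $\pi$ acts trivially on these groups, and Lemma \ref{l:invts} applies.
\end{proof}

\begin{proposition}\label{p:irr}
For every irreducible complex representation $\rho$ of $G$, the $\pi$-module $\Hom_G(\rho,T_0\otimes\bC)$ is irreducible or zero.
\end{proposition}
\begin{proof}
Let $Y=\tilde f(\widetilde\bP)$, and let $\nu\colon\overline Y\to Y$ be its normalisation in the function field of $\bP$. By Proposition \ref{p:fibres}(3), the finite map $\nu$ is generically Galois with group $G$. Hence the intersection complex of $\overline Y$ satisfies
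\[\nu_*\IC_{\overline Y}=\bigoplus_\rho\rho\otimes\calK_\rho,\]
where each $\calK_\rho$ is the intermediate extension of an irreducible local system. In particular $\calK_\rho$ is a simple perverse sheaf on $\bP(W^*)$. Put
\[I=\bH^{-1}(\nu^{-1}(\Theta),\IC_{\overline Y})=\bigoplus_\rho\rho\otimes\bH^{-1}(\Theta,\calK_\rho|_\Theta).\]

By Zariski's main theorem, $\bP^\circ$ is an open subset of $\overline Y$. On it, $\IC_{\overline Y}=\bC[n+1]$. This gives a $(G\times\pi)$-equivariant restriction map $I\to H^n(X^\circ,\bC)$.

The birational morphism $\widetilde\bP\to\overline Y$ is an isomorphism over $\bP^\circ$. By the decomposition theorem \cite{BBD}, the direct image of $\bC[n+1]$ is the sum of $\IC_{\overline Y}$ and a complex supported outside $\bP^\circ$. By proper base change, $H^n(\widetilde X,\bC)$ and $I$ therefore have the same image in $H^n(X^\circ,\bC)$. This image contains that of $H^n(X,\bC)$.

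By Lemma \ref{l:ker}, $T_0\otimes\bC\cong H^n(X,\bC)/(A_0\otimes\bC)$ is thus a subquotient of $I$. Theorem \ref{t:radon} shows that $\Hom_G(\rho,T_0\otimes\bC)$ has at most one non-trivial composition factor. This module is semisimple \cite[4.2.6]{Del}, and it has no invariants by Lemma \ref{l:invts}. So it has no trivial composition factor.
\end{proof}

\subsection{Hodge types of the isotypic components}\label{s:hodge}
The next proof adapts Dedekind's argument for the independence of characters to the ring $R$.

\begin{proposition}\label{p:hodge}
Every irreducible representation of $G$ occurs in $H^{m,m}(X)_{\prim}$. If $m(d-2)>N$, then every irreducible representation also occurs in $H^{m+1,m-1}(X)$.
\end{proposition}
\begin{proof}
Let $g_1,\dots,g_N\in\widetilde G$ lift the elements of $G$. Note that $k-d=m(d-2)-2$ and $k\geq2N-2$. By \eqref{e:griffiths}, it suffices to show that the operators $g_i^*$ on $R_j$ are linearly independent for $N-1\leq j\leq k$.

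Suppose that $\sum t_ig_i^*=0$ on $R_j$ is a non-trivial relation. After translating, we may assume that $g_1=1$ and $t_1\neq0$. For each $i\geq2$, choose an eigenspace of $g_i^*$ on $S_1$ of dimension at most $m+1$. Let $\alpha_i$ be its eigenvalue, and let $l_i$ be a non-zero vector in it. Let $C_i\subset S_1$ be the sum of the other eigenspaces.

We claim that $uC_i\neq0$ for every non-zero homogeneous $u\in R$ of degree less than $k$. The ring $R/C_iR$ is the quotient of a polynomial ring in at most $m+1$ variables by forms of degree $d-1$ without common projective zero. So it vanishes in degrees greater than $k$. If $uC_i=0$, it follows that $uR_{2k-\deg u}=0$, contradicting Gorenstein duality.

The product $\prod_{i\geq2}l_i$ is non-zero in $R$, because its degree is less than $d-1$. Since $2N-3<k$, we can apply the claim $N-1$ times. We obtain eigenvectors $l_i'\in C_i$, with eigenvalues $\alpha_i'\neq\alpha_i$, such that $u=\prod_{i\geq2}l_il_i'$ is non-zero in $R$.

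Define ring homomorphisms $\theta_i\colon S\otimes S\to R$ by $\theta_i(P\otimes P')=(g_i^*P)P'$. Then $\sum t_i\theta_i$ vanishes on $S_j\otimes S$. For $i\geq 2$, the element
\[\Delta_i=\alpha_i'\,l_i\otimes l_i'-\alpha_i\,l_i'\otimes l_i\]
satisfies $\theta_i(\Delta_i)=0$ and $\theta_1(\Delta_i)=(\alpha_i'-\alpha_i)l_il_i'$. Evaluate $\sum t_i\theta_i$ on $(P\otimes1)\prod_{i\geq2}\Delta_i$ for $P\in S_{j-N+1}$. We find that $uR_{j-N+1}=0$. This product has degree $j+N-1\leq2k$, which again contradicts Gorenstein duality.
\end{proof}

\subsection{Proof of Theorem \ref{t:group}}\label{s:proof}
The hypotheses imply \eqref{e:hyp} and $m(d-2)>N$. For very general $X$, every Hodge class remains a Hodge class under parallel transport, so $A(X)$ is stable under $\pi$. It is also stable under $G$.

By Proposition \ref{p:irr}, the space $(A(X)\cap T_0)\otimes\bC$ is a sum of full isotypic components of $T_0\otimes\bC$. We have $H^{m+1,m-1}(X)\subset T_0\otimes\bC$. So Proposition \ref{p:hodge} shows that no such component has type $(m,m)$. Hence $A(X)\cap T_0=0$, and Proposition \ref{p:sat} gives $A(X)=A_0$. This proves (1).

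The discriminant form of $T(X)$ is given by Lemma \ref{l:compl}. It remains to prove uniqueness. We have $r\leq2(N-1)\leq2(d-2)$. The Hilbert function of $R$ is unimodal, so
\[\dim R_k\geq\dim R_{d-2}\geq\tbinom{d+1}{3}>r.\]
Thus $T(X)\otimes\bC$ has non-zero parts of types $(m,m)$ and $(m+1,m-1)$, and $T(X)$ is indefinite. Since $(n,d)\neq(2,3)$, we have $\beta\geq4(d-1)\geq 2r+4$. So $\rank T(X)=\beta-r$ exceeds the length of the discriminant group, which is at most $r+1$, by at least $3$. Lemma \ref{l:unique} completes the proof. \qed

\section{Automorphisms of prime order}\label{s:prime}

In this section $G=\langle\phi\rangle$ has prime order $p$, and $X$ is any smooth invariant hypersurface. We compute the Tate cohomology of $H$ in \S\ref{s:tate} and the parity invariant for $p=2$ in \S\ref{s:par}. We then prove Theorems \ref{t:prime} and \ref{t:inv}.

\subsection{Tate cohomology}\label{s:tate}

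\begin{proposition}\label{p:tate}
We have
\[\dim_{\bF_p}\widehat H^1(G,H)=b_{\mathrm{odd}}(X^\phi)+\max(0,\omega-2).\]
The class $\eta$ lies in $(1+\phi+\dots+\phi^{p-1})H$ if and only if $\omega>0$.
\end{proposition}
\begin{proof}
Let $u$ generate $H^2(G,\bZ)$, and let $\Bbbk=\bF_p[u^{\pm1}]$, a graded field. By Lemma \ref{l:eig}, $X^\phi$ is a disjoint union of linear spaces and smooth hypersurfaces $X_\lambda=X\cap\bP(V_\lambda)$. Its cohomology is therefore torsion-free. The localisation theorem \cite{AP} gives
\[\mathcal H:=H_G^*(X,\bZ)[u^{-1}]\cong H^*(X^\phi,\bZ)\otimes\Bbbk.\]
The pairing on $\mathcal H$ given by integration over $X$ is perfect, by the localisation formula and Poincar\'e duality on $X^\phi$.

Let $\xi\in\mathcal H$ be the equivariant first Chern class of $\calO(1)$. It restricts to $h+w_\lambda u$ on $X_\lambda$, where the $w_\lambda\in\bF_p$ are distinct. So its minimal polynomial over $\Bbbk$ has degree $e=\sum e_\lambda$, where $e_\lambda$ is the order of nilpotency of $h$ in $H^*(X_\lambda,\bF_p)$.

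If $p\mid d$ and $F\circ g=F$, then every $X_\lambda$ is a hypersurface, and the weak Lefschetz theorem gives $e_\lambda=\lfloor\dim V_\lambda/2\rfloor$. If $p\mid d$ and $F\circ g\neq F$, then every $\bP(V_\lambda)$ lies in $X$, and $e=n+2$. If $p\nmid d$, then at most one $X_\lambda$ is a hypersurface, and $e\geq n+1$. In all cases,
\begin{equation}\label{e:e}
\min(e,m+1)=m+1-\omega/2.
\end{equation}

Consider the multiplicative spectral sequence $\widehat H^i(G,H^q(X,\bZ))\Rightarrow\mathcal H$. Let $\Phi_q\subset\mathcal H$ be the filtration step that comes from the rows up to $q$. For $0\leq q\leq 2n$ with $q\neq n$, row $q$ is zero if $q$ is odd and is $\Bbbk$ if $q$ is even. So all classes of odd total degree lie in row $n$. Every non-zero differential therefore has the odd part of row $n$ at one end and some other row at the other end.

The space $\Phi_{n-1}$ is spanned by $1,\xi,\dots,\xi^{m-1}$, so it has dimension $\min(e,m)$. Next consider
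\[\mathcal H\to\Bbbk^m,\qquad x\mapsto\Big(\int_Xx\,\xi^j\Big)_{0\leq j<m}.\]
Its kernel is exactly $\Phi_n$, because a generator of $H^{2n-2j}(X,\bZ)$ pairs to $\pm1$ with $h^j$ for $j<m$. Its rank is $\min(e,m)$, because the pairing is perfect.

Thus the rows other than $n$ lose a total dimension of $2(m-\min(e,m))$ between $E_2$ and $E_\infty$. By \eqref{e:e}, this number is $\max(0,\omega-2)$. The odd part of row $n$ loses the same dimension, and what remains of it has dimension $b_{\mathrm{odd}}(X^\phi)$. This proves the first assertion.

The even part of row $n$ survives unchanged. So $\eta$ vanishes in $\widehat H^0(G,H)$ if and only if $\xi^m\in\Phi_{n-1}$, that is, if and only if $e\leq m$. By \eqref{e:e}, this means that $\omega>0$.
\end{proof}

\subsection{The four types of involution}\label{s:inv}
Let $p=2$, and let $V_\pm$ be the eigenspaces of $g$, of dimensions $a$ and $b$.

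If $d$ is odd, we choose the sign of $g$ so that $F\circ g=F$. Then $\bP(V_-)\subset X$, which forces $a\geq b$. The fixed locus consists of $\bP(V_-)$ and a smooth hypersurface in $\bP(V_+)$.

If $d$ is even and $F\circ g=F$, we may assume $a\geq b$. The fixed locus consists of smooth hypersurfaces in $\bP(V_+)$ and $\bP(V_-)$.

If $d$ is even and $F\circ g=-F$, both eigenspaces lie in $X$, so $a=b=m+1$.

These are the four types of the introduction.

\subsection{Parity}\label{s:par}
The following lemma is a version of Arnold's lemma on the form $x\cdot\phi y$, allowing fixed components of more than half the dimension.

\begin{lemma}\label{l:par}
Let $p=2$. If there is no fixed plane, then
\[x^2-x\cdot\phi x\equiv\tfrac{\omega}{2}\,x\cdot\eta\pmod 2\qquad\text{for all }x\in H.\]
If there is a fixed plane, then $x^2-x\cdot\phi x$ is odd for some $x\in H$.
\end{lemma}
\begin{proof}
We work modulo $2$, and let $t$ generate $H^1(G,\bF_2)$. Steenrod's external square of $x$ is a class on $X\times X$, equivariant for the exchange of factors. It lifts $x\times x$, and it restricts to $\sum t^{n-i}\Sq^ix$ on the diagonal. Pull it back by the equivariant map $(1,\phi)$, apply the localisation formula and put $t=1$. We get
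\[x\cdot\phi x=\sum_Z\int_Z\Sq(x|_Z)\,w(N_{Z/X})^{-1},\]
where $Z$ runs over the components of $X^\phi$.

A component of complex dimension less than $m$ contributes zero, and a fixed plane $\Pi$ contributes $x\cdot\Pi$. The only other possibility is the linear section $X\cap\bP(V_+)$ with $b\leq m$. Its contribution is given by Lemma \ref{l:wu}. So $x\cdot\phi x$ equals $x\cdot\eta$ in type I and $(m+1-b)\,x\cdot\eta$ in type III. Comparing with $x^2\equiv\varepsilon\,x\cdot\eta$ gives the first assertion.

In types II and IV we get $x^2-x\cdot\phi x\equiv x\cdot(\varepsilon\eta+\sum\Pi_i)$. Condition \eqref{e:hyp} holds for every involution, so Proposition \ref{p:sat} shows that this is odd for some $x$.
\end{proof}

\subsection{Proof of Theorem \ref{t:prime}}
By the Diederichsen--Reiner classification \cite[\S74]{CR},
\[H\otimes\bZ_p\cong\bZ_p^{s}\oplus\bZ_p[\zeta_p]^{t}\oplus\bZ_p[G]^{\ell},\qquad t=\dim\widehat H^1(G,H).\]
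The lattice $L_\phi$ is the orthogonal complement of $H^\phi$ in the unimodular lattice $H$. So its discriminant group is $H/(H^\phi\oplus L_\phi)\cong(\bZ/p)^\ell$. Its rank is $(p-1)(t+\ell)$, and the Lefschetz fixed point formula gives $t+\ell=\mu$. Proposition \ref{p:tate} now gives (1).

Let $p=2$. The dual lattice $L_\phi^*$ consists of the projections $x_-=(x-\phi x)/2$ of classes $x\in H$. We have $x_-^2=(x^2-x\cdot\phi x)/2$, so (2) follows from Lemma \ref{l:par}.

For (3), let $K$ be the saturation of $K_0=\bZ\eta\oplus L_\phi$ in $H$. Then $L^\phi=K^\perp$. The class $\eta$ is primitive by the weak Lefschetz theorem. The formula of Lemma \ref{l:compl} defines the form $q_L\oplus(-q_{L_\phi})$ on $K_0^*/K_0$.

Apply $1+\phi+\dots+\phi^{p-1}$ to the elements of $K$. We see that $[K:K_0]$ is $p$ if $\eta$ lies in the image of $H$ under this operator, and is $1$ otherwise. By Proposition \ref{p:tate} and Lemma \ref{l:compl}, this settles the case $\omega=0$.

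If $\omega>0$, then $K/K_0$ is generated by an isotropic element $v=\eta/p+y$ with $y\in L_\phi^*$, and $K^*/K=v^\perp/\langle v\rangle$. The class of $y$ is non-zero because $\eta$ is primitive. For odd $p$, Witt's theorem over $\bF_p$ shows that this class is determined up to isometry by the isotropy of $v$. For $p=2$ and $x\in H$, we use $x\cdot v\in\bZ$ and Lemma \ref{l:par} to obtain
\[x_-\cdot y\equiv\tfrac12\,x\cdot\eta\equiv x_-^2\pmod\bZ.\]
So $y$ is characteristic. This proves (3).

Both discriminant groups are subquotients of $\bZ/d\oplus(\bZ/p)^\ell$. The last assertions of the theorem therefore follow from Appendix \ref{app}. \qed

\subsection{Proof of Theorem \ref{t:inv}}
For $N=2$, the hypotheses of Theorem \ref{t:group} exclude exactly the pairs $(n,d)=(2,3),(2,4),(4,3)$. That theorem gives $A(X)$ and $T(X)$. In type II, $A(X)_{\prim}$ is generated by $d\,\Pi-\eta$. In type IV, it has the orthogonal basis $\Pi-\Pi'$, $\frac d2(\Pi+\Pi')-\eta$. The norms follow from \eqref{e:planes}.

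We turn to $L_-=L_\phi$ and $L_+=L^\phi$. The rank, length and $\delta$ of $L_-$ follow from Theorem \ref{t:prime} and the fixed loci listed in \S\ref{s:inv}.

Call $t_+-t_-$ the \emph{index} of a form of signature $(t_+,t_-)$. Let $\tau_j$ be the index of a smooth hypersurface of degree $d$ in $j$ variables, with $\tau_0=0$, and put $\tau=\tau_{n+2}$. By Hirzebruch's formula,
\[\sum_{j\text{ even}}\tau_jz^{j-1}=\frac1{1-z^2}\cdot\frac{(1+z)^d-(1-z)^d}{(1+z)^d+(1-z)^d}.\]
The difference between the indices of $H^\phi$ and $L_-$ is the index of a transverse self-intersection of $X^\phi$ \cite[Proposition 6.15]{AS}. The hypersurface in $\bP(V_+)$ has normal bundle $\calO(1)^b$, so it contributes $\tau_{a-b}$. Each fixed plane contributes $c$. All other components have dimension less than $m$ and contribute nothing. This gives Table \ref{table}, for all $(n,d)$.

\begin{table}[ht]
\renewcommand{\arraystretch}{1.4}
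\begin{tabular}{c|c|c|c|c}
Type&$2\rank L_-$&$2\,\mathrm{index}\,L_-$&$2\ell$&$\delta$\\\hline
I&$\beta-(-1)^a\beta_a$&$\tau-\tau_{a-b}$&$\beta-\beta_a$&$0$\\
II&$\beta-(-1)^a\beta_a$&$\tau-c$&$\beta-\beta_a$&$1$\\
III&$\beta+1-(-1)^a(\beta_a+\beta_b)$&$\tau-\tau_{a-b}$&$\beta+1-\beta_a-\beta_b$&$b\bmod2$\\
IV&$\beta-1$&$\tau-2c$&$\beta-1$&$1$
\end{tabular}
\medskip
\caption{The invariants of the $2$-elementary lattice $L_-$.}\label{table}
\end{table}

Outside the three excluded pairs, Proposition \ref{p:hodge} shows that both $L_+$ and $L_-$ are indefinite. We also have $\beta\geq52$ and $\beta_a,\beta_b\leq\beta_{n+1}<\beta/(d-1)$. The table then gives $2\ell>\beta/3$, so $\ell\geq9$. Both eigenlattices have rank at least $\ell-1$, and Theorem \ref{t:prime} determines them up to isometry. \qed

\begin{example}
For cubic fourfolds with $b=1,2,3$, the table gives
\[(\rank,\mathrm{index},\ell,\delta)=(16,12,6,0),\ (8,8,8,0),\ (12,8,10,1),\]
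in agreement with \cite{Mar}. For cubic sixfolds we obtain the following lattices.
\begin{center}\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|c|c|c}
$b$&$A(X)_{\prim}$&$L_-(-1)$&$L_+(-1)$\\\hline
$1$&$0$&$U^4\oplus U(2)^{10}\oplus D_4\oplus E_8^4$&$A_2(2)\oplus U(2)^2\oplus E_8(2)^2$\\
$2$&$0$&$U(2)^4\oplus E_8(2)^3$&$E_6\oplus U^8\oplus U(2)^4\oplus E_8(2)^3$\\
$3$&$0$&$U^4\oplus U(2)^6\oplus D_4\oplus E_8(2)^3$&$A_2(2)\oplus U(2)^6\oplus E_8(2)^3$\\
$4$&$\langle-48\rangle$&$A_1^{32}\oplus A_1(-1)^8$&$E_6\oplus A_1^{32}\oplus A_1(-1)^8$
\end{tabular}
\end{center}
\end{example}

\section{Sharpness of the degree bounds}\label{s:sharp}

We prove Proposition \ref{p:sharp} by exhibiting linear spaces whose classes lie outside $A_0\otimes\bQ$. Let $\zeta$ be a primitive $N$-th root of unity.

\subsection{Surfaces}
Let $d=N+2$. For $N=1$, take cubic surfaces. For $N\geq2$, let $G$ be generated by $(x_0,x_1,y_0,y_1)\mapsto(x_0,x_1,\zeta y_0,\zeta y_1)$. Consider the family of the smooth surface
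\[x_0y_0(x_0^N+y_0^N)+x_1y_1(x_1^N+y_1^N)=0.\]
Its members have equations $F_1+F_2$, where $F_1$ and $F_2$ have bidegrees $(d-1,1)$ and $(1,d-1)$ in $(x,y)$. The fixed planes are the lines $x=0$ and $y=0$.

For a general member, the curves $F_1=0$ and $F_2=0$ in $\bP^1\times\bP^1$ meet in $(d-1)^2+1$ points. Each point gives a line in $X$ that meets both fixed lines. The difference of two such lines has negative square and is orthogonal to $A_0$. So it does not lie in $A_0\otimes\bQ$.

\subsection{Arbitrary even dimension}
Let $s\geq2$, $N=s(2s+1)$, $d=s(2s-1)$ and $w=2s^2$. Then $d<w<N$. Since $d-1=(2s+1)(s-1)$, the number $N$ divides both $w(d-1)$ and $d(d-1)$. The form
\[F_0=\sum_{i=0}^m\big(x_i^{d-1}y_i+y_i^d\big)\]
defines a smooth hypersurface. Let $G$ be generated by the diagonal matrix $g$ given by
\[(x_0,y_0)\mapsto(x_0,\zeta^wy_0),\qquad(x_i,y_i)\mapsto(\zeta x_i,\zeta^{w-d+1}y_i)\quad(i\geq1).\]
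Then $|G|=N$ and $F_0\circ g=\zeta^wF_0$.

A monomial of degree $d$ in the $x_i$ alone has weight between $0$ and $d$, and so its weight is not $w$ modulo $N$. Hence every member of the family contains the $m$-plane $\Sigma=\{y=0\}$.

A fixed plane would be a coordinate subspace contained in $V(F_0)$. Because of the terms $y_i^d$, it would have to be $\Sigma$. But $G$ acts faithfully on $\Sigma$. So there is no fixed plane, and $A_0=\bZ\eta$. Finally, $\Sigma$ is not proportional to $\eta$, since their Gram determinant is $dc-1\neq0$. \qed

\appendix
\section{Lattice Theory}\label{app}

Root lattices are positive definite, $U$ is the hyperbolic plane, and $K(j)$ is the lattice $K$ with its form multiplied by $j$. For an even lattice $K$, we write $q_K\colon K^*/K\to\bQ/2\bZ$ for the discriminant form. The \emph{length} of $K^*/K$ is its minimal number of generators. The signature and $q_K$ determine the genus \cite{Nik}.

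Suppose that $K^*/K\cong(\bZ/p)^\ell$. For odd $p$, the form $q_K$ is determined by $\ell$ and the signature. For $p=2$, one also needs the invariant $\delta$, which is $0$ if $q_K$ takes integer values and $1$ otherwise \cite{Nik}. In that case the \emph{characteristic} element is the unique $y\in K^*/K$ with $x\cdot y\equiv x^2\pmod\bZ$ for all $x$.

\begin{lemma}\label{l:compl}
Let $K\subset H$ be a primitive non-degenerate sublattice that contains $\eta$. Then $K^\perp$ is even, and its discriminant form is isomorphic to $x\mapsto\varepsilon\,x\cdot\eta-x^2$ on $K^*/K$.
\end{lemma}
\begin{proof}
Since $H$ is unimodular, the relation $x+x'\in H$ defines an isomorphism between the discriminant groups of $K$ and $K^\perp$. By Lemma \ref{l:wu}, $x^2+x'^2\equiv\varepsilon\,x\cdot\eta\pmod2$.
\end{proof}

\begin{lemma}\label{l:unique}
An indefinite even lattice $K$ is unique in its genus in either of the following cases:
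\begin{enumerate}
\item $\rank K$ exceeds the length of $K^*/K$ by at least $3$;
\item $\rank K\geq6$, and $p(K^*/K)$ is cyclic for some prime $p$.
\end{enumerate}
\end{lemma}
\begin{proof}
In both cases $K$ has a Jordan constituent of rank at least $3$ at every prime. Its genus then consists of one spinor genus. By Eichler's theorem, this is a single class \cite[Chapter 15, \S9]{CS}.
\end{proof}

\begin{thebibliography}{BGM}
\bibitem[AP]{AP} C. Allday and V. Puppe, \emph{Cohomological methods in transformation groups}, Cambridge Univ. Press, 1993.
\bibitem[AS]{AS} M. Atiyah and I. Singer, \emph{The index of elliptic operators: III}, Ann. of Math. 87 (1968).
\bibitem[Bea]{Bea} A. Beauville, \emph{The primitive cohomology lattice of a complete intersection}, arXiv:0909.5319.
\bibitem[BBD]{BBD} A. Beilinson, J. Bernstein and P. Deligne, \emph{Faisceaux pervers}, Ast\'erisque 100 (1982).
\bibitem[BG]{BG} S. Billi and A. Grossi, \emph{Non-symplectic automorphisms of prime order of O'Grady's tenfolds and cubic fourfolds}, preprint, 2024.
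\bibitem[BGM]{BGM} S. Billi, A. Grossi and L. Marquand, \emph{Cubic fourfolds with a symplectic automorphism of prime order}, arXiv:2501.03869.
\bibitem[BNS]{BNS} S. Boissi\`ere, M. Nieper-Wi{\ss}kirchen and A. Sarti, \emph{Smith theory and irreducible holomorphic symplectic manifolds}, J. Topol. 6 (2013).
\bibitem[BN]{BN} J. Brevik and S. Nollet, \emph{Noether--Lefschetz theorem with base locus}, arXiv:0806.1243.
\bibitem[Bry]{Bry} J.-L. Brylinski, \emph{Transformations canoniques, dualit\'e projective, th\'eorie de Lefschetz, transformations de Fourier et sommes trigonom\'etriques}, Ast\'erisque 140--141 (1986).
\bibitem[Che]{Che} G. Ch\^enevert, \emph{Representations on the cohomology of smooth projective hypersurfaces with symmetries}, arXiv:0908.1748.
\bibitem[CS]{CS} J. Conway and N. Sloane, \emph{Sphere packings, lattices and groups}, 3rd ed., Springer, 1999.
\bibitem[CR]{CR} C. Curtis and I. Reiner, \emph{Representation theory of finite groups and associative algebras}, Interscience, 1962.
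\bibitem[Del]{Del} P. Deligne, \emph{Th\'eorie de Hodge II, III}, Publ. Math. IH\'ES 40 (1971) and 44 (1974).
\bibitem[DF]{DF} V. Di Gennaro and D. Franco, \emph{Noether--Lefschetz theory with base locus}, arXiv:1205.4528.
\bibitem[EGH]{EGH} D. Eisenbud, M. Green and J. Harris, \emph{Cayley--Bacharach theorems and conjectures}, Bull. Amer. Math. Soc. 33 (1996).
\bibitem[Fu]{Fu} J. Fu, \emph{Remarks on lattice actions corresponding to automorphism groups of smooth cubic fourfolds}, arXiv:2610.19161.
\bibitem[FWZ]{FWZ} J. Fu, S. Wang and Z. Zheng, \emph{Classification of automorphism groups of smooth cubic threefolds and fourfolds}, arXiv:2609.20403.
\bibitem[GM]{GM} M. Goresky and R. MacPherson, \emph{Stratified Morse theory}, Springer, 1988.
\bibitem[KW]{KW} R. Kiehl and R. Weissauer, \emph{Weil conjectures, perverse sheaves and $\ell$-adic Fourier transform}, Springer, 2001.
\bibitem[LPZ]{LPZ} R. Laza, G. Pearlstein and Z. Zhang, \emph{On the moduli space of pairs consisting of a cubic threefold and a hyperplane}, Adv. Math. 340 (2018).
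\bibitem[LZ]{LZ} R. Laza and Z. Zheng, \emph{Automorphisms and periods of cubic fourfolds}, arXiv:1905.11547.
\bibitem[Mar]{Mar} L. Marquand, \emph{Cubic fourfolds with an involution}, arXiv:2202.13213.
\bibitem[Ni1]{Nik} V. Nikulin, \emph{Integral symmetric bilinear forms and some of their applications}, Math. USSR Izv. 14 (1980).
\bibitem[Ni2]{Nik2} V. Nikulin, \emph{Finite automorphism groups of K\"ahler $K3$ surfaces}, Trudy Moskov. Mat. Obshch. 38 (1979); \emph{Factor groups of groups of automorphisms of hyperbolic forms with respect to subgroups generated by $2$-reflections}, J. Soviet Math. 22 (1983).
\bibitem[OS]{OS} A. Otwinowska and M. Saito, \emph{Monodromy of a family of hypersurfaces containing a given subvariety}, arXiv:math/0404469.
\bibitem[Voi]{Voi} C. Voisin, \emph{Hodge theory and complex algebraic geometry II}, Cambridge Univ. Press, 2003.
\end{thebibliography}
\end{document}
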